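\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Unusually large components in general random graphs\\ via size biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bond percolation on a graph with $n$ vertices, and write $s_j$ for the expected total size of the $j$ largest components. We prove that on every connected transitive graph, for every $p$, the largest component $\Cmax$ satisfies
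\[\P(|\Cmax|\ge s_j)\ge \Big(\frac{pj}{2n}\Big)^{82j}\qquad\text{and}\qquad \P\big(|\Cmax|\ge(1+\eps)s_j\big)\le 2e^{-c\eps^2 j}.\]
A localised version holds for every random graph with independent edges. Thus the cost of an unusually large component is, up to a logarithmic factor, the number of typical components that must be merged to make it. We deduce that on $\Z^d$, in every dimension $d\ge2$, the volume exponent $\delta$ exists if and only if the large deviation rate for a component of density $x$ is $x^{\delta+1+o(1)}$. The main tool is a concentration inequality for component sizes which holds on all graphs.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge2$ vertices, and declare each pair $e$ of vertices \emph{open} with probability $p_e$, independently of the other pairs. We call the graph of open pairs a \emph{random graph with independent edges}. Taking $p_e=p$ on the edges of a graph $G$ and $p_e=0$ elsewhere gives bond percolation on $G$, which for complete $G$ is the Erd\H{o}s-R\'enyi graph $G(n,p)$. Write $\cC(v)$ for the component of $v$ and $\Cmax$ for a largest component. Our subject is the probability that $|\Cmax|$ exceeds its usual size by a large factor $A$. For critical models, this probability is
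\begin{enumerate}[(i)]
\item of order $A^{-3/2}e^{-A^3/8}$ for $G(n,1/n)$, if we take the usual size to be $n^{2/3}$ \cite{Pittel,Roberts};
\item $\exp(-\Theta(A^{96/5}))$ for site percolation in a box of the triangular lattice \cite{Kiss};
\item predicted to be roughly $\exp(-cA^{\delta+1})$ in general, where $\delta$ is the exponent for which $\P(|\cC(v)|\ge k)\approx k^{-1/\delta}$.
\end{enumerate}
The first two statements are the cases $\delta=2$ and $\delta=91/5$ of the third. Prediction (iii) is formulated, and tested numerically in three dimensions, by Zhu, Xu, Saberi and Deng \cite{ZXSD}.

The original proofs of (i) count connected graphs. De Ambroggio and Roberts \cite{DR} looked for an argument that would transfer to other models. They found one based on ballot theorems, and later applied it to random regular graphs \cite{DRreg}. That approach needs an exploration process which is close to a random walk, while the proof of (ii) needs planar crossing estimates. We give an answer that needs neither:
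\begin{itemize}
\item it covers every random graph with independent edges, whether critical or not;
\item its constants are universal, and in particular do not depend on the degrees;
\item it is accurate enough to establish the exponent $\delta+1$ in every dimension.
\end{itemize}

The statement is simplest for (vertex-)transitive graphs. Let $S_j$ be the total number of vertices in the $j$ largest components, and let $s_j=\E[S_j]$.

\begin{thm}\label{transthm}
There is a universal constant $c>0$ such that for percolation with parameter $p\in(0,1]$ on any connected transitive graph with $n$ vertices, any $j\in[n]$ and any $\eps\in(0,1]$,
\[\text{(a)}\quad \P(|\Cmax|\ge s_j)\ge\Big(\frac{pj}{2n}\Big)^{82j}\qquad\text{and}\qquad\text{(b)}\quad \P\big(|\Cmax|\ge(1+\eps)s_j\big)\le 2e^{-c\eps^2j}.\]
\end{thm}

So to estimate the probability of a component of a given size, one counts how many of the largest components of a \emph{typical} configuration are needed to make up that size. For $G(n,1/n)$ we have $s_j\asymp j^{1/3}n^{2/3}$, so size $An^{2/3}$ needs $j\asymp A^3$ components, and (i) shows that the exponent in (b) is of the best possible order in $j$. The logarithm in the exponent of (a) is also necessary. On a cycle with $p=1/2$ and $j$ fixed we have $s_j\sim j\log_2n$, and so $\P(|\Cmax|\ge s_j)\le n2^{1-s_j}=n^{1-j+o(1)}$.

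Without transitivity the largest components may be too far apart to merge, as happens for two cliques joined by a long path. We measure how far apart two vertices are by
\[\rho(u,v)=-\log\P(u\leftrightarrow v)\in[0,\infty],\]
where $u\leftrightarrow v$ means that $u$ and $v$ are in the same component.

\begin{defn}
A \emph{skeleton} is a tree $T$ whose vertex set is a non-empty subset of $V$; its edges may be arbitrary pairs. Its \emph{length} $\rho(T)$ is the sum of $\rho(u,v)$ over its edges $uv$. Its \emph{neighbourhood} is
\[N(T)=\{v\in V:\rho(u,v)\le 24\log n\text{ for some vertex }u\text{ of }T\}.\]
A \emph{$j$-skeleton} is a skeleton with at most $j$ vertices and length at most $j\log n$.
\end{defn}

For $U\subseteq V$, let $S_j(U)$ be the sum of the $j$ largest of the numbers $|\cC\cap U|$, where $\cC$ ranges over the components. Let $m_j$ be the maximum of $\E[S_j(N(T))]$ over all $j$-skeletons $T$.

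\begin{thm}\label{genthm}
There is a universal constant $c>0$ such that for any random graph with independent edges on $n$ vertices, any $j\in\N$ and any $\eps\in(0,1]$,
\[\text{(a)}\quad\P(|\Cmax|\ge m_j)\ge n^{-52j}\qquad\text{and}\qquad\text{(b)}\quad\P\big(|\Cmax|\ge(1+\eps)m_j\big)\le 5ne^{-c\eps^2j}.\]
\end{thm}

We now return to prediction (iii). For percolation on $\Z^d$ with parameter $p$, write $\psi(k)=\P(|\cC(0)|\ge k)$.

\begin{thm}\label{latticethm}
Let $d\ge2$ and $p\in(0,1)$, and consider percolation on the box $[L]^d$ or the torus $(\Z/L\Z)^d$. For $x\in(0,1]$ the limit
\[I(x)=-\lim_{L\to\infty}L^{-d}\log\P(|\Cmax|\ge xL^d)\]
exists and is the same in both cases. For every $k\in\N$,
\begin{equation}\label{ratebounds}
I(x)\ge\frac{x}{16k}\ \text{ if } x\ge2\psi(k),\qquad\text{and}\qquad I(x)\le\frac{246x}{k}\log\frac{k}{px}\ \text{ if }x\le\frac{\psi(k)}{10}.
\end{equation}
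In particular, for any $\delta\in(0,\infty)$,
\begin{equation}\label{scaling}
\psi(k)=k^{-1/\delta+o(1)}\text{ as }k\to\infty\qquad\Longleftrightarrow\qquad I(x)=x^{\delta+1+o(1)}\text{ as }x\downarrow0.
\end{equation}
\end{thm}

At $p=p_c$, \eqref{scaling} is the scaling relation in (iii), in its infinite-volume form. It assumes no hyperscaling, no crossing estimates and no triangle condition. We do not prove that $\delta$ exists, and \eqref{ratebounds} holds whether it does or not. We know of no earlier result of this kind in dimensions three to six.

There is a price for this generality. We do not recover the constant $1/8$ in (i). Our finite-size form of (iii), Corollary \ref{fsscor}, has an upper bound $e^{-cA^{\delta+1}}$ of the predicted order, but its lower bound has an extra logarithm in the exponent, and so is weak when $A$ is fixed and $n\to\infty$. Removing this logarithm for critical percolation on $\Z^d$ is left open.

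All of our upper bounds come from the following concentration inequalities. For $U\subseteq V$ and $k>0$, let
\[Z_k(U)=|\{v\in U:|\cC(v)\cap U|\ge k\}|.\]

\begin{thm}\label{concthm}
There is a universal constant $c_0>0$ such that the following hold for any random graph with independent edges and any non-empty $U\subseteq V$.
\begin{enumerate}[(a)]
\item For all $k\in\N$ and $\theta\in\mathbb R$,
\[\E\big[e^{\theta Z_k(U)}\big]\le\exp\Big(\frac{\E[Z_k(U)]}{3k}\big(e^{3k\theta}-1\big)\Big).\]
\item For all $j\in\N$ and $\eps\in(0,1]$,
\[\P\big(|S_j(U)-\E[S_j(U)]|\ge\eps\,\E[S_j(U)]\big)\le2e^{-c_0\eps^2j}.\]
\end{enumerate}
\end{thm}

Part (a) says that the number of vertices in components of size at least $k$ fluctuates no more than a Poisson number of lumps of size $3k$, however large those components really are.

\vspace{3mm}
\textbf{Structure of the paper}. In Section \ref{sbsec} we compare $Z_k(U)$ with its size-biased version and prove Theorem \ref{concthm}. The upper bounds in Theorems \ref{transthm} and \ref{genthm} are proved in Section \ref{UBsec}, and the lower bounds in Section \ref{LBsec}. Section \ref{deltasec} derives the exponent $\delta+1$ and proves Theorem \ref{latticethm}.

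\vspace{3mm}
\textbf{Notation}. We set $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $[n]=\{1,\dots,n\}$, $x_+=\max(x,0)$ and $\|X\|_q=\E[|X|^q]^{1/q}$. For $R\subseteq V$ let $\cC(R)=\bigcup_{v\in R}\cC(v)$. Lists of component sizes are padded with zeros. The letters $c$ and $C$ stand for positive constants whose values can differ between occurrences; they are universal unless we say otherwise.

We use two standard facts about increasing events. Harris's inequality \cite{Harris} states that the probability that they all occur is at least the product of their probabilities. The BK inequality \cite{BK} states that the probability that they occur \emph{disjointly}, meaning that they are guaranteed by pairwise disjoint sets of open edges, is at most that product. By Harris's inequality, $\rho$ satisfies the triangle inequality.

\subsection{Related work}

Nachmias and Peres \cite{NP} gave a martingale proof of an upper bound $e^{-cA^3}$ for $G(n,1/n)$. Large deviations for components of linear size in $G(n,\gamma/n)$ were studied by O'Connell \cite{OConnell} and by Biskup, Chayes and Smith \cite{BCS}. Unusually small maximal components are treated, for several critical models, by De Ambroggio \cite{DeA}.

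On lattices, Durrett and Schonmann \cite{DS} showed that upward deviations of the density of the infinite cluster in two dimensions have a cost of volume order. Borgs, Chayes, Kesten and Spencer \cite{BCKS} proved a critical bound $e^{-cA}$ under an assumption on the one-arm probability. Kiss \cite{Kiss} obtained matching bounds in two dimensions. For $d>2$ he obtained an upper bound under assumptions that include quasi-multiplicativity.

The closest result for general graphs is Hutchcroft's universal tightness theorem \cite[Section 2]{Hutchcroft}. It says that $|\Cmax|$ is always of the order of its median, with upper tail $e^{-cA}$. Theorem \ref{concthm}(b) shows that tightness turns into concentration when several components are added together. We take from \cite{Hutchcroft} the idea of cutting a spanning tree into edge-disjoint pieces before using the BK inequality, and our Lemma \ref{treelem} is a variant of a lemma proved there. Second moment estimates for $Z_k(V)$ appear in \cite{BCHSS,Easo}. That a bounded size-bias coupling implies concentration is due to Ghosh and Goldstein \cite{GG} and Arratia and Baxendale \cite{AB}. The new point in Theorem \ref{concthm}(a) is that the BK inequality supplies such a coupling.

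The use of skeletons in Section \ref{UBsec} follows the tree-graph inequalities of Aizenman and Newman \cite{AN}. Joining components by Harris's inequality is also a familiar device; see for example \cite{Kiss,EH}.

\section{Size-bias results}\label{sbsec}

Throughout this section we fix a non-empty $U\subseteq V$, and write $Z_k=Z_k(U)$ and $\mu_k=\E[Z_k]$. We will show that learning that one vertex contributes to $Z_k$ raises $Z_k$ by at most $3k$, in the sense of stochastic domination. The reason is that this vertex's contribution can be certified by edges on which fewer than $3k$ vertices depend. In the next lemma a single vertex counts as a tree.

\begin{lem}\label{treelem}
Let $k\in\N$, and let $W$ be a set of at least $k$ vertices of a finite tree $T$. Then there are a partition $W=W_1\cup\dots\cup W_r$ and edge-disjoint subtrees $T_1,\dots,T_r$ of $T$ such that $k\le|W_i|<3k$ and $T_i$ contains $W_i$ for each $i$.
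\end{lem}

\begin{proof}
We use induction on $w=|W|$. There is nothing to prove if $w<3k$, so suppose that $w\ge3k$. Let $v$ be a vertex of $T$ minimising the sum of the graph distances to the points of $W$. No component of $T-v$ contains more than $w/2$ points of $W$, since otherwise a step into it would reduce the sum.

The components of $T-v$, together with $\{v\}$, therefore divide $W$ into groups of size at most $w/2$. Some union $W'$ of groups has size in $[w/3,2w/3]$: take one group of size at least $w/3$ if there is one, and otherwise add groups until the total first reaches $w/3$. Let $T'$ be the subtree spanned by $v$ and the components used for $W'$, and $T''$ the subtree spanned by $v$ and the other components. These trees are edge-disjoint and contain $W'$ and $W\setminus W'$ respectively. Both sets have size at least $k$ and less than $w$, so the induction hypothesis applies to each.
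\end{proof}

\begin{lem}\label{sblem}
For any $k\in\N$ and $t\in\mathbb R$,
\[\E\big[Z_k\ind_{\{Z_k\ge t+3k\}}\big]\le\mu_k\,\P(Z_k\ge t).\]
\end{lem}

\begin{proof}
For $v\in U$ let $E_v=\{|\cC(v)\cap U|\ge k\}$, so that $Z_k=\sum_{v\in U}\ind_{E_v}$. Suppose that $E_v$ occurs and $Z_k\ge t+3k$. Apply Lemma \ref{treelem} to a spanning tree of $\cC(v)$ with $W=\cC(v)\cap U$, numbering the parts so that $v\in W_1$. The open edges of $T_1$ guarantee $E_v$.

Now close the edges of $T_1$. The trees $T_2,\dots,T_r$ remain open and the other components are unchanged, so only vertices of $W_1$ can cease to contribute to $Z_k$. The remaining open edges therefore guarantee that $Z_k\ge t$. Thus the increasing events $E_v$ and $\{Z_k\ge t\}$ occur disjointly, and the BK inequality gives
\[\P(E_v,\,Z_k\ge t+3k)\le\P(E_v)\P(Z_k\ge t).\]
Summing over $v\in U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concthm}(a)]
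We may assume that $\mu_k>0$. Let $Z^*$ have the size-biased law $\P(Z^*=z)=z\P(Z_k=z)/\mu_k$. Lemma \ref{sblem} says that $Z^*$ is stochastically dominated by $Z_k+3k$. The function $\Lambda(\theta)=\log\E[e^{\theta Z_k}]$ satisfies
\[\Lambda'(\theta)=\mu_k\frac{\E[e^{\theta Z^*}]}{\E[e^{\theta Z_k}]}.\]
Hence $\Lambda'(\theta)\le\mu_ke^{3k\theta}$ for $\theta\ge0$, and $\Lambda'(\theta)\ge\mu_ke^{3k\theta}$ for $\theta\le0$. Integrating from $0$ gives $\Lambda(\theta)\le\frac{\mu_k}{3k}(e^{3k\theta}-1)$ in both cases.
\end{proof}

\begin{cor}\label{tailcor}
Let $k\in\N$ and suppose that $\mu_k>0$. Then $\P(Z_k=0)\le e^{-\mu_k/(3k)}$, and for $x\ge0$,
\begin{equation}\label{tails}
\P(Z_k\ge\mu_k+x)\le\exp\Big(-\frac{x^2}{6k\mu_k+2kx}\Big),\qquad\P(Z_k\le\mu_k-x)\le\exp\Big(-\frac{x^2}{6k\mu_k}\Big).
\end{equation}
Moreover, for $q\ge1$ and $0<m\le\mu_k$,
\begin{equation}\label{moments}
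\|Z_k-\mu_k\|_q\le C\big(\sqrt{qk\mu_k}+qk\big)\qquad\text{and}\qquad\|(m-Z_k)_+\|_q\le C\sqrt{qkm}.
\end{equation}
\end{cor}

\begin{proof}
The moment generating function of $Z_k/(3k)$ is at most that of a Poisson variable of mean $\mu_k/(3k)$. Letting $\theta\to-\infty$ gives the first claim, and \eqref{tails} consists of the usual Chernoff bounds for the Poisson law. Integrating these tails gives the first bound in \eqref{moments}, and also $\|(\mu_k-Z_k)_+\|_q\le C\sqrt{qk\mu_k}$. The second bound follows because $(m-Z_k)_+\le\frac{m}{\mu_k}(\mu_k-Z_k)_+$.
\end{proof}

\subsection{Summing over scales: proof of Theorem \ref{concthm}(b)}

Let $x_1\ge x_2\ge\dots$ be the numbers $|\cC\cap U|$, and write $S=S_j(U)=x_1+\dots+x_j$. For $t\in\N_0$ let $F_t=\sum_i(x_i-t)_+$. Then
\begin{equation}\label{Svar}
S\le jt+F_t\quad\text{for all }t\in\N_0,\qquad\text{with equality for }t=x_j.
\end{equation}
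Our plan is to write $F_t$ as an average of the variables $Z_u$, and so to show that $S$ is close to
\[m=\min_{t\in\N_0}\big(jt+\E[F_t]\big)\ge\E[S]\ge1.\]

Let $t^*$ attain this minimum and set $\kappa=m/j$, so that $t^*\le\kappa$. Since $F_t-F_{t+1}=|\{i:x_i>t\}|$, we have $Z_{t+1}=F_t+t(F_t-F_{t+1})$. The minimality of $t^*$ gives $\E[F_{t^*}-F_{t^*+1}]\le j$, and therefore $\mu_{t^*+1}\le m$. Let $t_0$ be the least $t\in\N_0$ with $\mu_{t+1}\le m$. Then $t_0\le t^*\le\kappa$. Define
\[\Delta=\max\big\{|F_t-\E[F_t]|:t\in\N_0,\ t_0\le t\le\kappa\big\}.\]
We claim that
\begin{equation}\label{Sdev}
|S-m|\le\Delta+(m-Z_{t_0})_+,
\end{equation}
where the last term is omitted if $t_0=0$. Taking $t=t^*$ in \eqref{Svar} gives $S\le m+\Delta$. In the other direction there are three cases.
\begin{itemize}
\item If $x_j>\kappa$, then $S\ge jx_j>m$.
\item If $t_0\le x_j\le\kappa$, then $S\ge m-\Delta$ by the equality in \eqref{Svar}.
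\item If $x_j<t_0$, then every $x_i\ge t_0$ is counted in $S$, so $S\ge Z_{t_0}$.
\end{itemize}
This proves \eqref{Sdev}.

Next we show that there is a universal $C_1\ge1$ such that
\begin{equation}\label{Smom}
\|S-m\|_q\le C_1m\sqrt{q/j}\qquad\text{for }1\le q\le j.
\end{equation}
Note that $F_0=|U|$ is deterministic. If $\kappa<1$ then $t_0=0$ and $\Delta=0$, so we may assume that $\kappa\ge1$. If $t_0\ge1$ then $\mu_{t_0}>m$, and \eqref{moments} gives
\[\|(m-Z_{t_0})_+\|_q\le C\sqrt{q\kappa m}=Cm\sqrt{q/j}.\]
It remains to bound $\Delta$. For $x\ge t\ge1$ we have $x-t=xt\int_t^xu^{-2}\,du$, and hence $F_t=t\int_t^\infty Z_uu^{-2}\,du$. Setting $t_1=\max(t_0,1)\le\kappa$, we obtain
\begin{equation}\label{Deltaint}
\Delta\le\int_{t_1}^\infty\frac{\min(u,\kappa)}{u^2}\,|Z_u-\mu_u|\,du.
\end{equation}
For $u>t_1$ we have $Z_u=Z_{\lceil u\rceil}$, $\lceil u\rceil\le2u$ and $\mu_u\le m$. If also $qu\le2m$, then \eqref{moments} yields
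\begin{equation}\label{Zu}
\|Z_u-\mu_u\|_q\le C\sqrt{qum}.
\end{equation}
This applies to $u=2\kappa$, and shows that $\|Z_{2\kappa}\|_q\le Cm$. If instead $qu>2m$, then $u>2\kappa$ and $Z_u\le Z_{2\kappa}$, so $\|Z_u-\mu_u\|_q\le Cm$ and \eqref{Zu} holds again. Applying Minkowski's inequality to \eqref{Deltaint},
\[\|\Delta\|_q\le C\sqrt{qm}\int_0^\infty\frac{\min(u,\kappa)}{u^{3/2}}\,du=4C\sqrt{qm\kappa}=4Cm\sqrt{q/j},\]
which proves \eqref{Smom}.

Finally, let $q=\eps^2j/(4eC_1)^2$, and note that $q\le j$. Suppose that $q\ge1$. Then $j\ge4C_1^2$, so the first moment case of \eqref{Smom} gives $m\le2\E[S]$. Therefore
\[\|S-\E[S]\|_q\le2\|S-m\|_q\le4C_1\E[S]\sqrt{q/j}=\eps\E[S]/e,\]
and Markov's inequality gives $\P(|S-\E[S]|\ge\eps\E[S])\le e^{-q}$. If $q<1$ then $2e^{-q/2}>1$. In both cases the probability is at most $2e^{-q/2}$, as required. \qed

\section{Proof of the upper bounds in Theorems \ref{transthm} and \ref{genthm}}\label{UBsec}

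Since $|\Cmax|\le S_j$, part (b) of Theorem \ref{transthm} follows from Theorem \ref{concthm}(b) with $U=V$. For Theorem \ref{genthm} we must first locate the largest component. We will show that it is very likely to lie in the neighbourhood of a short skeleton, and that there are few enough candidates for a union bound.

\begin{defn}
A skeleton $T$ with $t$ vertices is \emph{sparse} if $t=1$ or $\rho(T)\ge6t\log n$. It is \emph{realised} if the events $\{u\leftrightarrow v\}$, for $uv$ an edge of $T$, occur disjointly.
\end{defn}

\begin{lem}\label{coverlem}
Every component is contained in $N(T)$ for some realised sparse skeleton $T$.
\end{lem}

\begin{lem}\label{countlem}
Let $\ell>0$. There are at most $2ne^{\ell/3}$ sparse skeletons of length at most $\ell$. The probability that some sparse skeleton of length greater than $\ell$ is realised is at most $e^{-\ell/2}$.
\end{lem}

We prove these lemmas in Section \ref{skelsec}, after showing how they are used.

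\begin{proof}[Proof of Theorem \ref{genthm}(b)]
We may assume that the constant $c_0$ in Theorem \ref{concthm} is at most $1/2$. Let $\ell=c_0\eps^2j$, so that $\ell\le j\log n$. Then every sparse skeleton $T$ of length at most $\ell$ is a $j$-skeleton. For such $T$ we have $\E[S_j(N(T))]\le m_j$, and so by Theorem \ref{concthm}(b),
\[\P\big(S_j(N(T))\ge(1+\eps)m_j\big)\le2e^{-\ell}.\]
If $\Cmax\subseteq N(T)$ then $|\Cmax|\le S_j(N(T))$. Lemmas \ref{coverlem} and \ref{countlem} now give
\[\P\big(|\Cmax|\ge(1+\eps)m_j\big)\le e^{-\ell/2}+2ne^{\ell/3}\cdot2e^{-\ell}\le5ne^{-\ell/2}.\qedhere\]
\end{proof}

\subsection{Proofs of Lemmas \ref{coverlem} and \ref{countlem}}\label{skelsec}

\begin{proof}[Proof of Lemma \ref{coverlem}]
Let $\cC$ be a component, and let $W$ be a maximal subset of $\cC$ whose points are at pairwise $\rho$-distance greater than $24\log n$. By maximality, $\cC\subseteq N(T)$ for any skeleton $T$ containing $W$. If $|W|=1$ we take $T=W$.

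Otherwise take a minimal tree of open edges containing $W$, and suppress its vertices of degree two that are not in $W$. The result is a realised skeleton $T$. All its leaves belong to $W$, so it has at most $|W|-2$ vertices of degree three or more, and $t\le2|W|$ vertices in total. There is a closed walk on $T$ that crosses each edge twice and visits every point of $W$. By the triangle inequality,
\[2\rho(T)\ge24|W|\log n\ge12t\log n,\]
so $T$ is sparse.
\end{proof}

\begin{proof}[Proof of Lemma \ref{countlem}]
There are $n$ skeletons with one vertex, and $\binom ntt^{t-2}\le n^{2t}$ with $t\ge2$ vertices. The number of sparse skeletons of length at most $\ell$ is therefore at most
\[n+\sum_{2\le t\le\ell/(6\log n)}n^{2t}\le n+2e^{\ell/3}\le2ne^{\ell/3}.\]
A sparse skeleton $T$ with $\rho(T)>\ell$ has $t\ge2$ vertices. By the BK inequality it is realised with probability at most $e^{-\rho(T)}\le e^{-\ell/2}n^{-3t}$. Summing over all such $T$ gives at most $e^{-\ell/2}\sum_{t\ge2}n^{-t}\le e^{-\ell/2}$.
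\end{proof}

\section{Proof of the lower bounds in Theorems \ref{transthm} and \ref{genthm}}\label{LBsec}

By Harris's inequality, the vertices of a skeleton $T$ all lie in one component with probability at least $e^{-\rho(T)}$. A second application shows that for any deterministic set $R$ of vertices of $T$, and any $s$,
\begin{equation}\label{glue}
\P(|\Cmax|\ge s)\ge e^{-\rho(T)}\,\P(|\cC(R)|\ge s).
\end{equation}
We would like $R$ to contain one vertex from each of the $j$ largest components. Those components are random, but we can afford to guess where they are.

\begin{lem}\label{guesslem}
Let $U\subseteq V$ and $1\le j\le|U|$. There is a deterministic set $R\subseteq U$ with $|R|\le j+1$ such that
\[\P\big(|\cC(R)|\ge\E[S_j(U)]\big)\ge n^{-2}\binom nj^{-1}.\]
\end{lem}

\begin{proof}
Write $S=S_j(U)$. Since $1\le S\le n$, we have $\E[S]\le\E[S]-1+n\P(S>\E[S]-1)$, so the event $\{S>\E[S]-1\}$ has probability at least $1/n$. On this event, choose $j$ vertices of $U$ whose components together contain $S$ points of $U$. If some point of $U$ is not covered, add one such point. The resulting set $R$ satisfies $|\cC(R)|\ge\min(S+1,|U|)\ge\E[S]$. There are at most $n\binom nj$ possibilities for $R$, so one of them has the stated property.
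\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}(a)]
Let $T$ be a $j$-skeleton attaining $m_j$, and let $U=N(T)$. Replacing $j$ by $\min(j,|U|)$ does not change $S_j(U)$, so Lemma \ref{guesslem} provides $R\subseteq U$ with $|R|\le j+1$ and $\P(|\cC(R)|\ge m_j)\ge n^{-j-2}$. Attach each vertex of $R$ that is not already in $T$ by an edge of length at most $24\log n$. The new skeleton has length at most $(25j+24)\log n$, and \eqref{glue} gives
\[\P(|\Cmax|\ge m_j)\ge n^{-26j-26}\ge n^{-52j}.\qedhere\]
\end{proof}

For the rest of this section we work in the setting of Theorem \ref{transthm}, on a connected transitive graph $G$. Set
\[\eta=\frac{pj}{2n}\qquad\text{and}\qquad r=3\log(1/\eta).\]
Neighbours in $G$ are at $\rho$-distance at most $\log(1/p)\le r$. Write $B(v,a)=\{u:\rho(u,v)\le a\}$. By transitivity, $b=|B(v,2r)|$ does not depend on $v$.

We have two strategies, according to the size of $b$. When the balls are large, a short skeleton passes near every vertex, and we can merge the $j$ largest components wherever they are. When the balls are small, components rarely leave them, and there is room to grow new components side by side.

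\begin{prop}\label{largeprop}
If $b\ge n/(2j)$, then $\P(|\Cmax|\ge s_j)\ge\eta^{82j}$.
\end{prop}

\begin{prop}\label{smallprop}
If $b<n/(2j)$, then $\P(|\Cmax|\ge s_j)\ge\eta^{20j}$.
\end{prop}

Together these give part (a) of Theorem \ref{transthm}.

\subsection{Merging the largest components: proof of Proposition \ref{largeprop}}

Let $W$ be a maximal set of vertices at pairwise $\rho$-distance greater than $4r$. The balls $B(w,2r)$ for $w\in W$ are disjoint, so $|W|\le n/b\le2j$. For each vertex $v$ choose $w(v)\in W$ with $\rho(v,w(v))\le4r$, taking $w(v)=v$ when $v\in W$. If $u$ and $v$ are neighbours in $G$, then $\rho(w(u),w(v))\le9r$. Since $G$ is connected, there is therefore a skeleton with vertex set $W$ all of whose edges have length at most $9r$. Its length is at most $18rj$.

Let $R$ be given by Lemma \ref{guesslem} with $U=V$, and attach each $v\in R\setminus W$ to $w(v)$. This adds at most $4r(j+1)\le8rj$ to the length, so we obtain a skeleton $T$ containing $R$ with $e^{-\rho(T)}\ge e^{-26rj}=\eta^{78j}$. Moreover,
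\[\binom nj\le\Big(\frac{en}j\Big)^j\le\eta^{-2j}\qquad\text{and}\qquad n=j\cdot\frac nj\le\Big(\frac{2n}j\Big)^j\le\eta^{-j},\]
so $\P(|\cC(R)|\ge s_j)\ge\eta^{4j}$. The result follows from \eqref{glue}. \qed

\subsection{Growing components side by side: proof of Proposition \ref{smallprop}}

Let $k\ge1$ be the largest integer with $\P(|\cC(v)|\ge k)\ge j/n$; by transitivity it does not depend on $v$. Since $S_j\le jk+Z_{k+1}(V)$ and $\E[Z_{k+1}(V)]<j$, we have
\begin{equation}\label{sjk}
s_j\le2jk.
\end{equation}

The ball $B(v,r)$ contains all the neighbours of $v$, so both its size and the degree of $G$ are at most $b\le1/\eta$. If $\cC(v)\not\subseteq B(v,r)$, then $v$ is connected to a vertex that lies outside $B(v,r)$ and has a neighbour inside it. There are at most $\eta^{-2}$ such vertices, and each is connected to $v$ with probability at most $e^{-r}=\eta^3$. Therefore
\begin{equation}\label{local}
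\P\big(|\cC(v)\cap B(v,r)|\ge k\big)\ge\frac jn-\eta\ge\eta.
\end{equation}

We now choose vertices $v_1,\dots,v_{2j}$, starting from any $v_1$. Given $v_1,\dots,v_i$ with $i<2j$, the union of the balls $B(v_1,2r),\dots,B(v_i,2r)$ has at most $ib<n$ vertices. As $G$ is connected, we can choose $v_{i+1}$ outside this union with a neighbour inside it. Then $v_{i+1}$ is at distance greater than $2r$ from all the earlier vertices, and at distance at most $3r$ from one of them.

The set $R=\{v_1,\dots,v_{2j}\}$ is thus the vertex set of a skeleton of length at most $6rj$, and the balls $B(v_i,r)$ are disjoint. By \eqref{local} and Harris's inequality, $\P(|\cC(R)|\ge2jk)\ge\eta^{2j}$. Combining this with \eqref{glue} and \eqref{sjk},
\[\P(|\Cmax|\ge s_j)\ge e^{-6rj}\eta^{2j}=\eta^{20j},\]
as required. \qed

\section{The exponent $\delta+1$: proof of Theorem \ref{latticethm}}\label{deltasec}

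We first restate our bounds in terms of the component of a single vertex. From now on $Z_k=Z_k(V)$, so that $\mu_k=\E[Z_k]=\sum_v\P(|\cC(v)|\ge k)$.

\begin{prop}\label{firstmom}
Let $k\in\N$ and $s\ge k$.
\begin{enumerate}[(a)]
\item For any random graph with independent edges, if $\mu_k\le s/2$ then
\[\P(|\Cmax|\ge s)\le e^{-s/(16k)}.\]
\item For percolation on a connected transitive graph, if $\mu_k\ge10s$ then
\[\P(|\Cmax|\ge s)\ge\Big(\frac{ps}{kn}\Big)^{246s/k}.\]
\end{enumerate}
\end{prop}

\begin{proof}
For (a) we may assume that $\mu_k>0$. If $|\Cmax|\ge s$ then $Z_k\ge s\ge\mu_k+s/2$. By \eqref{tails}, this has probability at most $\exp(-(s/2)^2/(3ks+ks))=e^{-s/(16k)}$.

For (b), let $j=\lceil2s/k\rceil$, so that $2s/k\le j\le3s/k\le n$. If at least $j$ components have size at least $k$ then $S_j\ge jk$, and otherwise $S_j\ge Z_k$. Hence $S_j\ge\min(2s,Z_k)$. By \eqref{tails},
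\[\P(Z_k<2s)\le\P(Z_k\le\mu_k/5)\le e^{-8\mu_k/(75k)}\le e^{-16/15}<1/2.\]
It follows that $s_j\ge s$, and Theorem \ref{transthm}(a) gives the result.
\end{proof}

The existence of the rate function is a routine subadditivity argument, which we postpone to Section \ref{limitsec}.

\begin{lem}\label{limitlem}
The limit $I(x)$ in Theorem \ref{latticethm} exists, and is the same for the box and the torus.
\end{lem}

\begin{proof}[Proof of Theorem \ref{latticethm}]
By Lemma \ref{limitlem} we may work on the torus, with $n=L^d$. The event $\{|\cC(v)|\ge k\}$ depends only on edges within graph distance $k$ of $v$, so $\mu_k=n\psi(k)$ for large $L$. Applying Proposition \ref{firstmom} with $s=xn$ and letting $L\to\infty$ gives \eqref{ratebounds}.

For \eqref{scaling}, fix $0<\gamma<\min(\delta,1/\delta)$. Suppose that $\psi(k)=k^{-1/\delta+o(1)}$. For small $x$, the choice $k=\lceil x^{-\delta-\gamma}\rceil$ satisfies $x\ge2\psi(k)$, and the choice $k=\lceil x^{-\delta+\gamma}\rceil$ satisfies $x\le\psi(k)/10$. Thus \eqref{ratebounds} gives
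\[x^{\delta+1+\gamma+o(1)}\le I(x)\le x^{\delta+1-\gamma+o(1)}.\]

Conversely, suppose that $I(x)=x^{\delta+1+o(1)}$, and let $k$ be large. For $x=k^{-1/\delta-\gamma}$ we have $I(x)=xk^{-1-\gamma\delta+o(1)}<x/(16k)$, so \eqref{ratebounds} forces $\psi(k)>x/2$. For $x=k^{-1/\delta+\gamma}$ we have $I(x)=xk^{-1+\gamma\delta+o(1)}$, which exceeds the upper bound in \eqref{ratebounds}, so $\psi(k)<10x$. Letting $\gamma\to0$ proves both implications.
\end{proof}

The same proposition gives a finite-size form of prediction (iii). We also obtain an upper bound on the probability that $\Cmax$ is unusually small, with the exponent $1+1/\delta$ predicted in \cite{ZXSD}; we do not prove a matching lower bound for that tail.

\begin{cor}\label{fsscor}
Let $\delta>0$, $B\ge1$ and $M=n^{\delta/(\delta+1)}$. Suppose that percolation with parameter $p$ on a connected transitive graph with $n$ vertices satisfies
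\[B^{-1}k^{-1/\delta}\le\mu_k/n\le Bk^{-1/\delta}\qquad\text{for all integers }1\le k\le M/B.\]
Then there are constants $c$ and $C$, depending only on $B$ and $\delta$, such that
\[(p/n)^{CA^{\delta+1}}\le\P(|\Cmax|\ge AM)\le e^{-cA^{\delta+1}}\qquad\text{for }C\le A\le n/(CM),\]
and
\[\P(|\Cmax|<M/A)\le e^{-cA^{1+1/\delta}}\qquad\text{for }C\le A\le M.\]
The two upper bounds hold for any random graph with independent edges that satisfies the hypothesis on $\mu_k$.
\end{cor}

\begin{proof}
Since $n=M^{1+1/\delta}$, the hypothesis says that $\mu_k$ is within a factor $B$ of $M(M/k)^{1/\delta}$. Let $s=AM$ and $k_0=MA^{-\delta}$. In the first range of $A$ we have $C^\delta\le k_0\le C^{-\delta}M$. If $C$ is large, the integers
\[k_1=\lceil(2B)^\delta k_0\rceil\qquad\text{and}\qquad k_2=\lfloor(10B)^{-\delta}k_0\rfloor\]
therefore lie in $[1,M/B]$. They satisfy $\mu_{k_1}\le s/2$ and $\mu_{k_2}\ge10s$, and both $s/k_1$ and $s/k_2$ are of order $A^{\delta+1}$. The first claim now follows from Proposition \ref{firstmom}.

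For the second, take $k=\lceil M/A\rceil$. The event in question is $\{Z_k=0\}$, and $\mu_k/k$ is of order $A^{1+1/\delta}$, so Corollary \ref{tailcor} applies.
\end{proof}

\subsection{Existence of the rate function: proof of Lemma \ref{limitlem}}\label{limitsec}

In this proof $C$ may depend on $d$. Fix $x$, and let $P_L$ and $P_L'$ be the values of $\P(|\Cmax|\ge xL^d)$ for the box and the torus respectively. Let $\partial_L$ be the set of points of $[L]^d$ with some coordinate equal to $1$ or $L$; it is connected because $d\ge2$. Let $E_L$ be the event, for percolation in the box, that all edges within $\partial_L$ are open and the component containing $\partial_L$ has at least $xL^d$ vertices. Write $q_L=\P(E_L)>0$.

We obtain the box from the torus by deleting edges whose endpoints lie in $\partial_L$, so $q_L\le P_L\le P'_L$. If the torus has a component of size at least $xL^d$, then in the box we have $|\cC(\partial_L\cup\{v\})|\ge xL^d$ for some $v$. Hence for some deterministic $v$, this last event has probability at least $L^{-d}P'_L$. Now require in addition that the edges within $\partial_L$, and those on a straight path from $v$ to $\partial_L$, are open. By Harris's inequality,
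\[q_L\ge L^{-d}p^{CL^{d-1}}P'_L.\]
It is therefore enough to show that $-L^{-d}\log q_L$ converges.

For $K\ge L$, tile $[L\lfloor K/L\rfloor]^d\subseteq[K]^d$ by translates of $[L]^d$. Suppose that
\begin{itemize}
\item the translate of $E_L$ occurs in every tile;
\item a fixed set of $\lfloor K/L\rfloor^d-1$ edges, joining the boundaries of the tiles into one connected set, is open;
\item all edges that lie within $\partial_K$, or have an endpoint outside the tiles, are open.
\end{itemize}
Then $E_K$ occurs. The third condition involves at most $CLK^{d-1}$ edges, so Harris's inequality gives $q_K\ge(pq_L)^{(K/L)^d}p^{CLK^{d-1}}$. Thus
\[\limsup_{K\to\infty}\big(-K^{-d}\log q_K\big)\le-L^{-d}\log(pq_L),\]
and taking the lower limit as $L\to\infty$ completes the proof. \qed

\end{document}
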